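# The representation type of finite-dimensional pointed Hopf algebras over abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chin and Krop determined the representation type of liftings of quantum planes. We determine it for every finite-dimensional pointed Hopf algebra with abelian group of group-likes, in characteristic zero. The tame ones form four families. In two of them the algebras are tame deformations of wild bosonized Nichols algebras, of super type A and standard type B₂. The main tool is a new bound on Ext² for tame self-injective algebras.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic 0. *Tame* means of infinite representation type and not wild.

Let $H$ be a finite-dimensional pointed Hopf algebra whose group $G$ of group-likes is abelian. By [A1], $\mathcal H:=\operatorname{gr}H$ is the bosonization $\mathcal B(V)\#\Bbbk G$ of a Nichols algebra. So $H$ is generated by $G$ and elements $x_1,\dots,x_\theta$, where $\theta=\dim V$ is the *rank*, with
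$$gx_ig^{-1}=\chi_i(g)x_i,\qquad \Delta x_i=x_i\otimes1+g_i\otimes x_i .$$
Put $q_{ij}=\chi_j(g_i)$, $\tilde q_{ij}=q_{ij}q_{ji}$, $N_i=\operatorname{ord}q_{ii}$ and $(m)_\omega=1+\omega+\dots+\omega^{m-1}$. Also put
$$x_{ij}=x_ix_j-q_{ij}x_jx_i,\qquad x_{112}=x_1x_{12}-q_{11}q_{12}x_{12}x_1 .$$

**Theorem A.** *$H$ has finite representation type if and only if $\theta\le1$. It is tame if and only if $\theta=2$ and, up to numbering, one of the following holds in $H$.*

* **(T1)** *$q_{11}=q_{22}=-1$.*
* **(T2)** *$\tilde q_{12}=1$ and $x_{12}\ne0$.*
* **(T3)** *$q_{22}=-1$, $q_{11}=\tilde q_{12}^{\,-1}\neq-1$, and at least one of $x_2^2$, $x_{112}$ is nonzero.*
* **(T4)** *$q_{11}=q_{21}=\zeta$ has order 3, $q_{12}=q_{22}=-1$, and either $x_1^3$ and $x_2^2$ are both nonzero, or $\rho\ne0$. Here $\omega=-\zeta^2$ and*
$$\rho=x_1^2x_2x_1x_2+(2)_\omega x_1x_2x_1^2x_2+(3)_\omega x_1x_2x_1x_2x_1+(4)_\omega x_2x_1^2x_2x_1+(5)_\omega x_2x_1x_2x_1^2 .$$

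*In all other cases $H$ is wild.*

The wildness proof uses the following general result.

**Theorem B.** *Let $A$ be a finite-dimensional self-injective algebra that is not wild. Let $S$ be a simple module with $\operatorname{Ext}^1_A(S,S)=0$, and put $E=\operatorname{Ext}^2_A(S,S)$. Then $\dim E\le3$. If $\dim E=3$ and $F$ is a triangulated functor on the stable category with $FS\ne0$, then $F(E)\ne0$.*

### Previous results

* Chin and Krop [CK] settled the case $\theta=2$, $\tilde q_{12}=1$. This extends work on $u_q(\mathfrak{sl}_2)$ and on doubles of Taft algebras [Su, X, EGST].
* Liu [L] classified tame *basic* Hopf algebras. This covers $\mathcal H$, but $H$ need not be basic and can have a different type.
* Wildness of small quantum groups and their halves is due to Cibils [Ci] and Feldvoss–Witherspoon [FW]. The criterion of [FW], extended to tensor categories in [BEPW], requires finitely generated cohomology and complexity at least 3.
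* Yu and Zhang [YZ, Prop. 2.18] applied that criterion to Andruskiewitsch–Schneider algebras of simply laced Cartan type.
* The liftings of type $A_2$ studied in [GR] are shown there to have infinite type.

Theorem A has no restriction on the rank, the braiding, the lifting parameters or $|G|$. To my knowledge, the classification, the tameness of (T3) and (T4), and Theorem B are new. By [AG], (T3) occurs for every order $N_1\geq3$, and (T4) occurs in dimension 216. Finite generation of cohomology is not used. I do not compute the quivers of the wild algebras.

## 2. Quoted results

### Representation type

Say that an algebra $A$ has **property (E)** if its separated quiver contains a Euclidean subgraph. Equivalently, $A/\operatorname{rad}^2A$ has infinite type [ARS, X.2].

**(R1)** If the separated quiver has a connected subgraph properly containing a Euclidean graph, then $A$ is wild. Special biserial algebras and their quotients are not wild [WW].

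**(R2)** A crossed product $A*\Gamma$ with a finite group is separably equivalent to $A$, so it has the same type [Pe]. Its radical is generated by $\operatorname{rad}A$, so it has (E) if and only if $A$ does.

If $A$ is $\mathbb Z^m$-graded, the graded modules with degrees in a fixed finite set are the modules over a quotient of $A*(\mathbb Z/n)^m$ for $n$ large. So wildness can be detected on graded modules.

**(R3)** If the associated graded algebra of a filtration of $A$ is not wild, neither is $A$ [Ge].

**(R4)** If $A$ is not wild, the variety of $A$-module structures on $\Bbbk^n$ has dimension at most $n^2$ [P].

**(R5)** If $A$ is not wild, the indecomposables of each dimension lie in finitely many one-parameter families. All but finitely many of them satisfy $\tau M\cong M$ [CB].

### Pointed Hopf algebras

Grade $\mathcal B(V)$ by $\deg x_i=\alpha_i\in\mathbb Z^\theta$. For $\gamma\in\mathbb Z^\theta$ define $g_\gamma$ and $\chi_\gamma$ multiplicatively. Put $q(\beta,\gamma)=\chi_\gamma(g_\beta)$ and $\tilde q(\beta,\gamma)=q(\beta,\gamma)q(\gamma,\beta)$.

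The *diagram* joins $i\neq j$ when $\tilde q_{ij}\ne1$. The algebra $\mathcal B(V)$ has a PBW basis with one generator $x_\beta$, of height $N_\beta=\operatorname{ord}q(\beta,\beta)$, for each positive root $\beta$ [AA]. Let $H_i$ be the Hopf subalgebra generated by $G$ and $x_i$.

**(H1)** [AG] $H=\mathcal H_\sigma$ for a Hopf 2-cocycle $\sigma$. The sections used in [AG] are $\Bbbk G$-bilinear, so $\sigma(g,-)=\sigma(-,g)=\varepsilon$ for $g\in G$. In particular $\sigma$ is invariant under conjugation by $G$.

**(H2)** Fix a minimal set $\mathcal G$ of homogeneous defining relations of $\mathcal B(V)$. Each $r\in\mathcal G$ is supported in one component of the diagram, or is some $x_{ij}$ with $\tilde q_{ij}=1$. Write $g_r,\chi_r$ for $g_{\deg r},\chi_{\deg r}$.

By [AKM, §6], $(g_r,\chi_r)\ne(g_i,\chi_i)$ for all $i$. Hence a $(g_r,1)$-primitive element of $H$ of weight $\chi_r$ lies in $\Bbbk(1-g_r)$, and it vanishes unless $\chi_r=\varepsilon$. This applies to $x_i^{N_i}$, to $x_{ij}$ when $\tilde q_{ij}=1$, and to $x_{112}$ in (T3).

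**(H3)** A root $\beta$ is a *Cartan root* if $\tilde q(N_\beta\beta,-)=1$. A vertex $i$ is *Cartan* if $\alpha_i$ is. If all vertices are Cartan, so are all roots. Let $c$ be the number of positive Cartan roots.

By [A2], there is a graded braided Hopf algebra $\widetilde{\mathcal B}\twoheadrightarrow\mathcal B(V)$ generated by $V$. It has the same PBW generators and heights, except that Cartan roots have infinite height. The elements $z_\beta=x_\beta^{N_\beta}$, for $\beta$ Cartan, commute up to scalars with every $x_i$. They generate a braided Hopf subalgebra, and they generate the kernel as an ideal.

**(H4)** We use the classification [He], the presentations in [AA], and the tables of Cartan roots in [AAR]. A single vertex has $c=1$. A connected diagram of rank at least 3 has $c\geq2$. The connected diagrams of rank 2 with $c\le1$ are as follows. Here $q\neq\pm1$, and $\zeta$ has order 3.

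| $(q_{11},\tilde q_{12},q_{22})$ | $c$ | Relations of full support, other than the $z_\beta$ |
|---|---|---|
| $(-1,q,-1)$ | 1 | none |
| $(q,q^{-1},-1)$ | 1 | $x_{112}$ |
| $(\zeta,-\zeta,-1)$ | 0 | $[x_{112},x_{12}]_c$ |
| $\mathfrak{ufo}(7)$, of orders $(3,4,3)$; $(3,12,2)$; $(4,12,2)$ | 0 | degrees $(2,2)$; $(4,3)$; $(3,2)$ |
| $\mathfrak{ufo}(8)$, of orders $(3,12,3)$; $(3,4,2)$; $(12,4,2)$ | 1 | degrees $(2,2)$; $(4,3)$; $(4,1)$ and $(3,2)$ |

One entry of [AAR] needs a comment: it records only one Cartan root for the rank 3 class $\mathfrak{ufo}(4)$. That class contains the chain with vertices $-1,\zeta,-1$ and edges $-1,\zeta^{-1}$. There both $\alpha_1$ and $\beta=\alpha_1+2\alpha_2$ are Cartan, since $q(\beta,\beta)=-\zeta$ has order 6. As $c$ is invariant under Weyl equivalence, $c\ge2$ holds for this class too.

For the matrix in (T4), expansion gives $[x_{112},x_{12}]_c\equiv\rho$ modulo $(x_1^3,x_2^2)$. In that case we take $\rho\in\mathcal G$.

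## 3. Proof of Theorem B

The idea of combining kernels of cohomology classes with (R5) comes from Rickard [Ri] and Farnsteiner [Fa].

Assume $E\ne0$. Write $(X,Y)$ for stable Hom, $[1]=\Omega^{-1}$, and $\nu$ for the Nakayama functor, so that $\tau=\nu[-2]$. We have $(S,S)=\Bbbk$ and $(S,S[1])=0$. By Auslander–Reiten duality, $(S,S[-1])\cong(S,\nu S)^*$. This space has dimension 1 if $\nu S\cong S$, and is zero otherwise.

For $0\ne\xi\in E=\operatorname{Hom}_A(\Omega^2S,S)$, let $L_\xi=\ker\xi$ and $C=L_\xi[1]$. There is a triangle
$$S[-2]\xrightarrow{\ \xi\ }S\xrightarrow{\ \iota_\xi\ }C\longrightarrow S[-1].$$
Applying $(S,-)$ gives $\dim(S,C)\le2$, with equality only if $\nu S\cong S$. Applying $(S[-1],-)$ gives $(S[-1],C)=0$, since $(S,S[1])=0$ and $\xi\ne0$. Hence composition with $\iota_\xi$ embeds $(C,C)$ in $(S,C)$.

Fix $L=L_\xi$ and put $e=\dim(L,L)$. Let $f$ be the dimension of the constructible set $\{[\xi']\in\mathbb P(E):L_{\xi'}\cong L\}$. For $[\xi']$ in this set, the images of $\iota_{\xi'}$ under all isomorphisms $L_{\xi'}\to L$ form a subset of $(S,C)$ of dimension $e$. These subsets form a constructible family. They are pairwise disjoint, because a morphism $S\to C$ determines its triangle, and hence $\xi'$ up to a scalar. Therefore
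$$f+e\le\dim(S,C)\le2. \tag{1}$$

By (R5), each $L_\xi$ has the form $N\oplus M_1(t_1)\oplus\dots\oplus M_m(t_m)$. Here the $M_j(t_j)$ are nonprojective $\tau$-invariant indecomposables taken from one-parameter families, and there are only finitely many possibilities for $(N,M_1,\dots,M_m)$.

For one of these possibilities, the constructible set of corresponding pairs $([\xi],t)\in\mathbb P(E)\times\mathbb A^m$ dominates $\mathbb P(E)$. Some nonempty fibre over $\mathbb A^m$ then has dimension $f\geq\dim E-1-m$. Take $\xi$ in that fibre. Since $m\le e$, inequality (1) gives $\dim E\le3$.

Suppose $\dim E=3$. Then $m=e$ and $\dim(S,C)=2$. So $N$ is projective, $\nu C\cong C[2]$, and $\nu S\cong S$. It follows that
$$(S[-2],C)\cong(\nu S,\nu C)\cong(S,C)$$
has dimension 2. Composition with $\iota_\xi$ embeds $E/\Bbbk\xi$ in this space. Hence every morphism $S[-2]\to C$ factors through an element of $E$.

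If $F(E)=0$, then $F$ therefore kills every morphism $S\to C[2]$, and in particular $\nu\iota_\xi$. But $\nu\iota_\xi$ is preceded in a triangle by $\nu\xi\in E$. So $F(\nu\iota_\xi)$ is a split monomorphism, and $FS=0$. ∎

## 4. Gradings and second cohomology

Call $H$ *reduced* if $\bigcap_i\ker\chi_i=1$. This subgroup is always central in $H$. Factoring it out gives a reduced Hopf algebra $\overline H$ with the same Nichols algebra.

For $h\in\Bbbk^\theta$, let $\partial_h$ be the derivation of $\mathcal T=T(V)\#\Bbbk G$ with $\partial_hg=0$ and $\partial_hx_i=h_ix_i$. It is also a coderivation. Define
$$\mathfrak t=\{h:\partial_h\text{ descends to }H\},\qquad s=\theta-\dim\mathfrak t .$$
Let $d_j$ be the $j$-th coordinate vector. Then $d_j\in\mathfrak t$ means that $H$ is graded by the degree in $x_j$. Put
$$\mathcal D=\{r\in\mathcal G:\ \chi_r=\varepsilon,\ g_r\ne1,\ r\ne0\text{ in }H,\ \deg r\perp\mathfrak t\}.$$
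If $H$ is reduced and $r\in\mathcal D$, then $\tilde q(\deg r,-)\neq1$. In particular no $z_\beta$ lies in $\mathcal D$.

**Lemma 1.** *$\mathfrak t=\{h:h\perp\deg r\text{ for all }r\in\mathcal D\}$.*

*Proof.* Let $p:\mathcal T\to H$ be the projection and $I$ its kernel. For $r\in\mathcal G$, choose $\tilde r\in I$ equal to $r$ modulo terms of lower total degree, with the same $G$-weight and $\mathfrak t$-weight as $r$. Take $\tilde r=r$ if $r\in I$. Each element of $I$ of degree at most $n$ lies in the ideal generated by the $\tilde r$ of degree at most $n$.

Let $h\notin\mathfrak t$. Then $\phi=p\partial_h|_I$ is a nonzero bimodule map. Choose $r$ of least total degree $n$ with $\phi(\tilde r)\ne0$. The element $\Delta\tilde r-\tilde r\otimes1-g_r\otimes\tilde r$ lies in $\mathcal T_{<n}\otimes\mathcal T_{<n}$ and is killed by $p\otimes p$. So it lies in $I_{<n}\otimes\mathcal T+\mathcal T\otimes I_{<n}$.

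Since $\phi(I_{<n})=0$, the element $\phi(\tilde r)$ is $(g_r,1)$-primitive. By (H2) it is a nonzero multiple of $1-g_r$. Comparing weights gives $\chi_r=\varepsilon$ and $\deg r\perp\mathfrak t$. Also $r\notin I$, since otherwise $\phi(\tilde r)\in\Bbbk\,p(r)=0$. Thus $r\in\mathcal D$.

It remains to show that $h\not\perp\deg r$. Otherwise $\phi(\tilde r)=p\partial_h(\tilde r-r)$. Now $\partial_h$ induces a diagonalizable operator on $\mathcal T_{<n}/I_{<n}$, and $\phi(\tilde r)$ would be a nonzero vector in both its image and its kernel. ∎

**Lemma 2.** *Suppose $H=\bigoplus_{n\geq0}H^{(n)}$ is graded by total degree or by the degree in one $x_j$. Put $K=H^{(0)}$ and $w_n=\dim H^{(n)}/\dim K$.*

1. *If $H$ is not wild, then $w_1\le2$, and $w_1=2$ implies $w_2\le2$.*
2. *If $K$ has (E) and $w_1>0$, then $H$ is wild.*
3. *If $w_1=2$, and either $K=\Bbbk G$ or $K=H_i$ with $N_i=2$, then $H$ has (E).*

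*Proof.* Each $H^{(n)}$ is a Hopf bimodule over $K$, so it is free of rank $w_n$ on each side. Put $U=H^{(1)}$ and $d=\dim K$.

(1) Fix a graded $K$-module $M$. By (R2) and (R4), the variety of graded $H$-module structures extending it has dimension at most $\dim\operatorname{Aut}M$, where automorphisms are graded and $K$-linear.

For $M=(K,K)$ in degrees $0,1$, this gives $w_1d\le2d$. For $M=(K,K^2,K)$ there are $4w_1d$ coordinates. The kernel of $U\otimes_KU\to H^{(2)}$ imposes $(w_1^2-w_2)d$ equations. Hence $4w_1-w_1^2+w_2\le6$.

(2) The algebras $H$ and $K$ have the same simple modules. The quotient $K\ltimes U$ shows that
$$\operatorname{Ext}^1_H(S,S')\supseteq\operatorname{Ext}^1_K(S,S')\oplus\operatorname{Hom}_K(U\otimes_KS,S').$$
So every vertex acquires an extra outgoing arrow. Apply (R1).

(3) All indecomposable projective $K$-modules have the same dimension, 1 or 2. If a simple module $S$ is projective over $K$, then $U\otimes_KS$ is a sum of two of them, which gives two outgoing arrows. Otherwise $S$ has one outgoing arrow from $K$ and another from $U$. The opposite algebra gives the same count for incoming arrows. So the separated quiver contains a cycle. ∎

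**Proposition 3.** *Let $H$ be reduced and not wild. Then $c+s\le3$. If $c+s=3$, then $x_i^{N_i}\ne0$ for every non-Cartan vertex $i$.*

*Proof.* Let $\pi:\widetilde{\mathcal B}\#\Bbbk G\to\mathcal H$ be the projection. Twisting by $\sigma\circ(\pi\otimes\pi)$ gives a Hopf surjection $\pi:\widetilde H\to H$. Call its kernel $\mathfrak a$. The algebra $\widetilde H$ is generated by $G$ and the $x_i$.

*Classes from Cartan roots.* Let $z=z_\beta$ and $\delta=N_\beta\beta$. By (H3),
$$(\pi\otimes\mathrm{id}\otimes\pi)\Delta^{(2)}z=g_\delta\otimes z\otimes1. \tag{2}$$
By (H1), left and right multiplication by $z$ are therefore unchanged by the twist. The PBW basis now shows that the $z_\beta$ form a basis of $\mathfrak a/\mathfrak a\widetilde H^+$. Each spans an $H$-submodule, on which $G$ acts by $\chi_\delta$ and the $x_i$ act by zero. Let $Y$ be the group generated by these characters of $H$.

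No $\chi_i$ lies in $Y$. Indeed, any $\delta\in\sum_{\beta\text{ Cartan}}\mathbb ZN_\beta\beta$ has $\tilde q(\delta,-)=1$ and $q(\delta,\delta)=1$. So $\chi_i=\chi_\delta$ would give
$$q_{ii}=\chi_\delta(g_i)=\chi_i(g_\delta)^{-1}=q(\delta,\delta)^{-1}=1 .$$
Hence $\operatorname{Ext}^1(\Bbbk,\Bbbk_\mu)=0$ for $\mu\in Y$, over both $H$ and $\widetilde H$.

Put $E=\bigoplus_{\mu\in Y}\operatorname{Ext}^2_H(\Bbbk,\Bbbk_\mu)$. The change-of-rings sequence
$$0\to\operatorname{Hom}_H(\mathfrak a/\mathfrak a\widetilde H^+,\Bbbk_\mu)\to\operatorname{Ext}^2_H(\Bbbk,\Bbbk_\mu)\to\operatorname{Ext}^2_{\widetilde H}(\Bbbk,\Bbbk_\mu)$$
shows that the kernel $E_0\subseteq E$ of inflation has dimension $c$.

*Classes from broken gradings.* The torus $(\Bbbk^\times)^\theta$ acts on $\mathcal H$ by Hopf automorphisms. For each $t$ in it, $(\sigma\circ(t\otimes t))*\sigma^{-1}$ is a Hopf cocycle on $H$. Differentiating at $t=1$ in the direction $h$ gives a Hochschild cocycle $\eta_h:H\otimes H\to\Bbbk$. It vanishes when either argument lies in $G$.

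View $\partial_h$ as an operator on the vector space $\widetilde H=\widetilde{\mathcal B}\#\Bbbk G$. Differentiating the formula for the twisted product gives
$$\partial_h(a)b+a\partial_h(b)-\partial_h(ab)=\eta_h(a_1,b_1)a_2b_2-a_1b_1\eta_h(a_2,b_2).$$

Suppose the inflation of $\eta_h$ is the coboundary of $f:\widetilde H\to\Bbbk$. Then $\partial'=\partial_h-f*\mathrm{id}+\mathrm{id}*f$ is a derivation. The restriction of $f$ to $G$ is additive, hence zero, and so $f(ga)=f(a)=f(ag)$. Thus $f$ vanishes on elements of nontrivial weight. It follows that $\partial'g=0$ and $\partial'x_i=h_ix_i$.

By (2), $\pi\partial'z=f(z)(g_\delta-1)$. This is zero: either $\chi_\delta\neq\varepsilon$ and $f(z)=0$, or $\chi_\delta=\varepsilon$ and $g_\delta=1$ because $H$ is reduced. So $\partial'$ descends to $H$, and $h\in\mathfrak t$. The $\eta_h$ therefore span at least $s$ dimensions modulo $E_0$, and $\dim E\geq c+s$.

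*The bound.* The group $Y$ acts on $H$ by winding automorphisms and permutes the $\Bbbk_\mu$ freely. The algebra $H*Y$ is self-injective and not wild. The module $S$ induced from $\Bbbk$ is simple, with $\operatorname{Ext}^1(S,S)=0$ and $\operatorname{Ext}^2(S,S)=E$. Theorem B gives $c+s\le3$.

*Equality.* If $c+s=3$, then $\dim E=3$, and $E$ is spanned by $E_0$ and the $\eta_h$. Suppose $i$ is not Cartan and $x_i^N=0$ in $H$, where $N=N_i$. By (H3), the inclusion $H_i\subset H$ factors through $\widetilde H$. So $E_0$ restricts to zero on $H_i$.

By $G$-invariance, $\sigma(x_i^a,x_i^b)=0$ unless $a+b\in\{0,N\}$. By the cocycle identity, the values with $a+b=N$ equal a common scalar $\lambda$. Then $x_i^N=\lambda(1-g_i^N)$ in $H$. If $\lambda\ne0$, then $\chi_i^N=\varepsilon$ and $g_i^N=1$, so $i$ would be Cartan. Hence $\sigma$ is trivial on this subalgebra, and every $\eta_h$ restricts to zero.

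By the Nichols–Zoeller theorem, restriction to $H_i*Y$ is a triangulated functor on stable categories. It kills $E$. It does not kill $S$, since $H_i$ is not semisimple. This contradicts Theorem B. ∎

## 5. The four families are tame

**Proposition 4.** *In cases (T1)–(T4), $H$ is not wild and has (E).*

Write $e_\mu$, for $\mu\in\widehat G$, for the primitive idempotents of $\Bbbk G$. As in [CK], their sums over cosets of $\langle\chi_1,\chi_2\rangle$ are central. We call the resulting factors of $H$ *class algebras*.

### 5.1. Cases (T1) and (T2)

In (T2), by [CK, §4], each block has finite type or is Morita equivalent to a special biserial algebra. The quiver of the principal block has two arrows into and out of each vertex, which gives (E).

In (T1), $\mathcal B(V)$ is a quotient of $\Bbbk\langle x_1,x_2\rangle/(x_1^2,x_2^2)$, so it is special biserial. By (R2) and (R3), $H$ is not wild.

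For (E), pass to $\overline H$. The relations are $x_1^2$, $x_2^2$ and $x_{12}^N$, where $N=\operatorname{ord}\tilde q_{12}$. The last has $\tilde q(\deg r,-)=1$, so it is not in $\mathcal D$. The two squares are not both in $\mathcal D$, since $\chi_1^2=\chi_2^2=\varepsilon$ forces $g_i^2=1$. By Lemma 1, either $\overline H$ is graded by total degree, or $\tilde q_{12}\neq\pm1$ and it is graded by some $d_j$. In both cases $w_1=2$, and Lemma 2(3) applies.

### 5.2. Case (T3) with $x_2^2\ne0$

Write $x=x_1$, $y=x_2$, $q=q_{11}$ and $N=N_1$. After rescaling, $y^2=1-g_2^2$. Also $\chi_2^2=\varepsilon$, so $p:=q_{12}=\pm1$.

Filter $H$ by the degree in $x$. By (H2) and a dimension count, the associated graded algebra $A$ has dimension $4N|G|$ and is defined over $\Bbbk G$ by
$$y^2=1-g_2^2,\qquad x^N=0,\qquad x^2y-p(1+q)xyx+qyx^2=0 .$$
By (R3), it suffices to show that $A$ is not wild. We use a gluing construction like that of Drozd's nodal algebras.

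Let $C$ be generated over $\Bbbk G$ by anticommuting elements $y_0,y_1$ of weight $\chi_2$, with $y_0^2=1$ and $y_1^2=-g_2^2$. It has dimension $4|G|$. It has an automorphism $\phi$ given by
$$\phi(g)=\chi_1(g)^{-1}g,\qquad\phi(y_0)=py_0,\qquad\phi(y_1)=pqy_1 .$$
In the skew polynomial ring $C[x;\phi]$, the elements $x$ and $y=y_0+y_1$ satisfy the first and third relations above.

Let $K=\Bbbk\langle G,y\rangle$ and $\Lambda=\Bbbk\langle G,x,y\rangle$. From $xy$ and $yx$ we obtain $y_0x,y_1x\in\Lambda$, and then $y_1y_0x\in\Lambda$. So
$$\Lambda=K\oplus Cx\oplus Cx^2\oplus\cdots .$$
The element $x^N$ is normal in $\Lambda$, and $\dim\Lambda/\Lambda x^N=4N|G|$. Thus $A\cong\Lambda/\Lambda x^N$.

The algebras $K\subset C$ decompose over the cosets $\{\mu,\mu\chi_2\}$. Each factor $C_\mu$ is $M_2(\Bbbk)\times M_2(\Bbbk)$, because $y_0$ is invertible and $(y_0y_1)^2=g_2^2$. Define $B_\mu\supset K_\mu$ as follows.

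* If $\mu(g_2^2)\ne1$, then $K_\mu\cong M_2(\Bbbk)$ is embedded diagonally. Put $B_\mu=C_\mu$.
* If $\mu(g_2^2)=1$, then $ye_\mu$ and $ye_{\mu\chi_2}$ are nonzero and have zero products. So they are off-diagonal matrix units in different factors. Let $B_\mu$ be their span together with the four diagonal matrix units. It is a product of two triangular matrix algebras.

Put $B=\prod B_\mu$ and $\Gamma=B\oplus Cx\oplus Cx^2\oplus\cdots$, and work modulo degrees greater than $N$. For a primitive idempotent $f\in B$, each homogeneous component of $\Gamma f$ is a uniserial $B$-module. Any nonzero homogeneous element generates the whole next component, since that is a simple $C$-module. The same holds on the right, so $\Gamma$ is a Nakayama algebra.

We have $\operatorname{rad}\Lambda=\operatorname{rad}\Gamma$. Choose one idempotent $e_\mu$ for each simple $K$-module. Each splits into two primitive idempotents of $B$, and every simple $B$-module is then represented exactly once. So the basic algebra of $\Lambda$ arises from that of $\Gamma$ by identifying vertices in pairs, with all new compositions zero. It is special biserial, and $A$ is not wild.

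If $x_{112}=0$, then $\overline H$ is graded by $d_1$, and Lemma 2(3) gives (E). For $x_{112}\ne0$, property (E) is proved next.

### 5.3. Case (T3) with $x_{112}\ne0$, and case (T4)

By (R2), assume $G=\langle g_1,g_2\rangle$. Again write $x=x_1$ and $y=x_2$.

In (T3), the condition $\chi_1^2\chi_2=\varepsilon$ forces $q_{12}=-1$ and $q_{11}=q_{21}=\omega$ of order 4. Put $M=4$ and
$$r=x_{112}=x^2y+(2)_\omega xyx+(3)_\omega yx^2 .$$
In (T4), put $M=6$ and $r=\rho$. In both cases $\langle\chi_1,\chi_2\rangle$ is generated by a character $\psi$ of order $M$, with $\psi(g_1)=\psi(g_2)=\omega$.

**The relations.** We claim that
$$x^{N_1}=\mu_1(1-g_1^{N_1}),\qquad y^2=\mu_2(1-g_2^2),\qquad r=\lambda(1-g_r). \tag{3}$$
Only the last relation for $M=6$ does not follow directly from (H2). The element $\rho$ has weight $\varepsilon$ and filtration degree at most 4. The Nichols algebra has no nonzero element of weight $\varepsilon$ in degrees $1,\dots,4$. So $\rho\in\Bbbk G$.

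In the expansion of $\Delta\rho$, the terms whose left factor has weight $\varepsilon$ are $\rho\otimes1$, $g_r\otimes\rho$, and multiples of $x^3g_2^2\otimes y^2$ and $y^2g_1^3\otimes x^3$. The last two coefficients are $\sum_m(m)_\omega\zeta^m$ and $\sum_m(m)_\omega(-1)^m$, and both vanish. So $\rho$ is skew-primitive, which proves (3).

A class algebra has idempotents $e_n=e_{\mu\psi^n}$ for $n\in\mathbb Z/M$. Regard these as vertices. The $x$- and $y$-arrows add $1$ and $2$ when $M=4$, and add $2$ and $3$ when $M=6$. At vertex $n$, the cycles $x^{N_1}$ and $y^2$ are the scalars
$$a_n=\mu_1\bigl(1-\mu(g_1^{N_1})\omega^{N_1n}\bigr),\qquad b_n=\mu_2\bigl(1-\mu(g_2^2)\omega^{2n}\bigr).$$
Let $Z_0$ be the cycle
$$1\to2\to3\to1\quad(M=4),\qquad 2\to4\to1\to3\to5\to2\quad(M=6).$$
Let $Z_m$ be its translate by $m$, which visits every vertex except $m$. The last relation of (3), at vertex $n$, reads
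$$\sum_{m=1}^{M-1}(m)_\omega Z_{n+m}=\lambda\bigl(1-\mu(g_r)\omega^{-n}\bigr). \tag{4}$$

**Property (E).** Take $\mu=\varepsilon$, so that $a_0=b_0=0$. Put a one-dimensional space at each vertex $n\ne0$. Let the arrows of $Z_0$ act by scalars with product $(1-\omega)\lambda$. Take them all nonzero, except for $2\to4$ when $\lambda=0$.

The remaining arrows between these vertices are determined by $y^2=b_n$ and, for $M=6$, by $x^3=a_1$. Relation (4) holds. The resulting module $S$ is simple, because its nonzero arrows form a strongly connected quiver. For $\lambda=0$ this uses $a_1b_1b_2\neq0$.

Now add a one-dimensional space at vertex 0, with zero incoming arrows and two arbitrary outgoing arrows. All relations still hold. So $\dim\operatorname{Ext}^1(\Bbbk,S)\geq2$, which gives (E).

It remains to exclude wildness. For $M=4$ we may assume $y^2=0$, by §5.2.

**Central elements.** Let $z_m$ equal $Z_m$ at each vertex other than $m$. Define its component at $m$ by the first equation below. The second then follows from (4):
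$$\sum_mz_m=(1-\omega)\lambda,\qquad\sum_m\omega^mz_m=(1-\omega)\lambda\mu(g_r). \tag{5}$$

Let $\alpha:n\to n'$ be an arrow, and let $m\ne n,n'$. Either $\alpha$ lies on $Z_m$, or the segment of $Z_m$ from $n'$ to $n$ completes $\alpha$ to a scalar cycle $x^3$ or $y^2$. In both cases $\alpha$ commutes with $z_m$. By (5), since $\omega^n\neq\omega^{n'}$, it also commutes with $z_n$ and $z_{n'}$. So all $z_m$ are central.

For $M=6$, concatenating paths at vertex $n+3$ and cancelling a $y^2$ and an $x^3$ gives
$$z_{n-1}z_{n+1}e_{n+3}=a_nb_nz_ne_{n+3}. \tag{6}$$

Fix a block. On it, each $z_m$ is a scalar $\bar z_m$ plus a nilpotent element. We may translate all indices by changing $\mu$.

**Case 1: some $\bar z_m\ne0$, say $\bar z_0\ne0$.** The arrows of $Z_0$ are invertible. Use all but one of them to identify the vertices $n\ne0$ with a single vertex $*$. Every arrow between these vertices becomes a scalar multiple of a power of $z_0$.

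The block is therefore Morita equivalent to an algebra $A$ generated over $\Bbbk[z_0]$ by $e_0,e_*$ and four arrows
$$u,v:0\to *,\qquad u',v':*\to0 .$$
Here $u,u'$ come from $x$, and $v,v'$ come from $y$. Up to powers of $z_0$, the products $u'u,\ v'v,\ u'v,\ v'u$ equal $a_0,\ b_0,\ z_1,\ z_{-1}$ at vertex 0. The reversed products have the same values at $*$.

Suppose $a_0=b_0=\bar z_1=\bar z_{-1}=0$. Then the four arrows generate a nilpotent ideal $J$. For $m\ne0$ the cycle $Z_m$ passes through 0, so $z_m\in J^2$. By (5), $z_0\in\Bbbk+J^2$. Thus the idempotents and arrows generate $A$, and
$$u'u=uu'=v'v=vv'=0. \tag{7}$$
So $A$ is a quotient of a special biserial algebra.

Otherwise $e_0\in Ae_*A$. The block is then Morita equivalent to the commutative local algebra $R=e_*Ae_*$, which is generated by $z_0,z_1,z_{-1}$. There are three subcases.

* *$M=4$.* The arrow $1\to3$ is zero because $y^2=0$, so $z_2=0$. By (5), $R$ is generated by $z_0$, and has finite type.

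* *$M=6$ and $\bar z_1=\bar z_{-1}=0$.* By (6), $z_1z_{-1}=0$ and $z_{\pm2}\in(z_1,z_{-1})$. Adding the equations (5) gives $z_0\in\Bbbk+(z_1,z_{-1})$. So $R$ is a local quotient of $\Bbbk[[t,t']]/(tt')$, and is not wild by (R1).

* *$M=6$ and, after translation, $\bar z_0\bar z_1\ne0$.* All six vertices are isomorphic, so (6) holds in $R$ for every $n$. Hence $z_m$ is a scalar times a Laurent monomial in $z_0,z_1$. Its exponent $\mathbf v_m\in\mathbb Z^2$ satisfies $\mathbf v_{m-1}+\mathbf v_{m+1}=\mathbf v_m$.

  Suppose $R$ needs two generators. Linearizing (5) gives $\sum\bar z_m\mathbf v_m=0=\sum\omega^m\bar z_m\mathbf v_m$. Apply the linear forms $\mathbf v_m\mapsto\omega^{\pm m}$. We get $\sum_m\omega^{lm}\bar z_m=0$ for $l=-1,0,1,2$. Hence $\lambda=0$, so $\mu_1\mu_2\ne0$, and
  $$\bar z_m=(-1)^m(\alpha+\beta\omega^{-m}),\qquad(\alpha,\beta)\ne(0,0).$$
  At most one $\bar z_m$ vanishes, so $a_0\ne0$ by (6). For even $n$, (6) gives
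  $$\bar z_1\bar z_3\bar z_5=-a_0\mu_2\bigl(1-\mu(g_2^2)\omega^{2n}\bigr)\bigl(\alpha^2-\beta^2\omega^{-2n}\bigr).$$
  The right side is thus constant as $\omega^{2n}$ runs over the cube roots of 1. This forces $\alpha=\beta=0$, a contradiction. So $R$ has one generator and finite type.

**Case 2: all $\bar z_m=0$.** Then $\lambda=0$, so $M=6$ and $\mu_1\mu_2\ne0$. At most one of $a_0,a_1$ vanishes, and at most one of $b_0,b_1,b_2$. Translate so that $a_1b_1b_2\ne0$.

The arrows $4\to1\to3\to5\to2$ are invertible. Use them to identify these five vertices with $*$. The arrow $2\to4$ becomes $z_0$, and the other arrows between them become nonzero scalars. With $u,v,u',v'$ as before, we have $v'v+vv'=b_0$ and
$$z_2=c_2(u'v+vu'),\quad z_3=c_3(u'u+uu'),\quad z_4=c_4(v'u+uv'),$$
where $c_2c_3c_4\ne0$. Also $z_1\in\Bbbk z_0z_2$ and $z_5\in\Bbbk z_0z_4$.

If $b_0\ne0$, the block is Morita equivalent to a commutative local algebra $(R,\mathfrak m)$ generated by the $z_m$. Here $z_3\in\Bbbk z_2z_4$, so $z_1,z_3,z_5\in\mathfrak m^2$. By (5), $\dim\mathfrak m/\mathfrak m^2\le1$, so $R$ has finite type.

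If $b_0=0$, then as in Case 1 the four arrows generate the radical $J$, and $z_0\in J^2$. So $z_1,z_5\in J^4$. By (5), $\sum(m)_\omega z_m=0$. Put $\gamma_m=(m)_\omega c_m$ and replace
$$u\ \text{ by }\ u+(\gamma_2/\gamma_3)v,\qquad u'\ \text{ by }\ u'+(\gamma_4/\gamma_3)v' .$$
Then (7) holds modulo $J^4$. So the graded algebra of the radical filtration is a quotient of a special biserial algebra, and (R3) applies.

This proves Proposition 4. ∎

## 6. Rank at most two

If $\theta=0$, then $H$ is semisimple. If $\theta=1$, then $x_1^{N_1}$ is a scalar on each class algebra. That algebra is Nakayama if the scalar is zero, and a matrix algebra otherwise. So $H$ has finite type.

**Lemma 5.** *For $\mathfrak{ufo}(7)$ and $\mathfrak{ufo}(8)$, no relation in the last column of (H4) has $\chi_r=\varepsilon$.*

*Proof.* If $\chi_1^a\chi_2^b=\varepsilon$, then $q_{11}^aq_{12}^b=q_{21}^aq_{22}^b=1$. For degree $(2,2)$ this gives $(q_{11}\tilde q_{12}q_{22})^2=1$, which is impossible with the listed orders.

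In general it gives $q_{11}^{a^2}\tilde q_{12}^{\,ab}q_{22}^{b^2}=1$. For the degrees $(4,3)$, $(3,2)$, $(4,1)$, this number is $-q_{11}$, $-q_{11}^9$, $-q_{11}^4$. These have orders 6, 4, 6 respectively. ∎

Now let $\theta=2$ and suppose $H$ is not wild. We show that one of (T1)–(T4) holds. These conditions pass from $\overline H$ to $H$, so assume $H$ is reduced.

**Suppose $d_j\in\mathfrak t$ for some $j$.** Let $i$ be the other vertex. Then $\mathcal D\subseteq\{x_i^{N_i}\}$. Below, a condition in square brackets stands for 1 if it holds and 0 otherwise.

If $\mathcal D=\emptyset$, then $H=\mathcal H$ by Lemma 1. Lemma 2(1), for the total degree, gives
$$w_2=1+[\tilde q_{12}\ne1]+[q_{11}\ne-1]+[q_{22}\ne-1]\le2 .$$
So (T1) holds or $\tilde q_{12}=1$. In the latter case (T1) follows from [CK, Theorem 3.1].

If $\mathcal D=\{x_i^{N_i}\}$, then $i$ is not Cartan. The roots of degree one in $x_j$ are then $\alpha_j+n\alpha_i$ for $0\le n<N_i$. So $w_1=N_i$, and Lemma 2(1) gives $q_{ii}=-1$. Counting the PBW monomials $x_{ij}x_j$, $x_j^2$ and $x_{ij}^2$ gives
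$$1+[q_{jj}\ne-1]+[q_{jj}\tilde q_{12}\ne1]\le w_2\le2 .$$
So (T1) or (T3) holds.

**Suppose $d_1,d_2\notin\mathfrak t$.** By Lemma 1, $\mathcal D$ contains a relation of full support, or contains both $x_1^{N_1}$ and $x_2^{N_2}$. If $\tilde q_{12}=1$, both vertices are Cartan, so $x_{12}\in\mathcal D$ and (T2) holds. Assume the diagram is connected.

If $c\geq2$, Proposition 3 gives $c=2$ and $s=1$. A non-Cartan vertex $i$ would have $0\neq x_i^{N_i}\in\Bbbk G$. That forces $\mathfrak t=\Bbbk d_j$ for the other vertex $j$, which is excluded. So both vertices are Cartan. Then all roots are Cartan and $c\geq3$, a contradiction.

Hence $c\le1$, and we go through (H4).

* The diagram $(-1,q,-1)$ is (T1).
* For $(q,q^{-1},-1)$, vertex 1 is Cartan. So $x_{112}\in\mathcal D$, and (T3) holds.
* For $(\zeta,-\zeta,-1)$, either alternative for $\mathcal D$ gives $\chi_1^3\chi_2^2=\varepsilon$. Then $q_{12}^2=q_{21}^3=1$, so $q_{12}=-1$ and $q_{21}=\zeta$. Thus (T4) holds.
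* For $\mathfrak{ufo}(7)$ and $\mathfrak{ufo}(8)$, Lemma 5 forces both powers into $\mathcal D$. Then neither vertex is Cartan, and $\operatorname{ord}\tilde q_{12}$ divides $\operatorname{lcm}(N_1,N_2)$. No listed triple of orders satisfies both conditions.

Together with Proposition 4, this proves Theorem A for $\theta\le2$.

## 7. Rank at least three

Suppose $H$ is not wild, with $\theta\geq3$ minimal. We may assume $H$ is reduced.

**Step 1: no $d_j$ lies in $\mathfrak t$.** Otherwise the degree-zero part $K$ is a quotient Hopf algebra of rank $\theta-1$, and it is not wild. By minimality it has rank 2. By §6 and Proposition 4 it has (E). Then $H$ is wild by Lemma 2(2).

By Lemma 1, the supports of the relations in $\mathcal D$ therefore cover all vertices, and $s\geq1$.

**Step 2: $c+s\le2$.** Suppose $c+s=3$, and let $J$ be the set of non-Cartan vertices. By Proposition 3, $\alpha_i\perp\mathfrak t$ for $i\in J$. So $s\geq|J|$, while $c\geq\theta-|J|$.

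Hence $\theta=3$, and $\mathfrak t^\perp$ is spanned by the $\alpha_i$ with $i\in J$. Step 1 forces $|J|=3$, so $c=0$. By (H4), every component then has rank 2, which is impossible for $\theta=3$.

**Step 3: two configurations remain.** If $s=1$, some relation in $\mathcal D$ has full support. Then the diagram is connected by (H2), and $c\geq2$ by (H4). This contradicts Step 2.

So $s=2$ and $c=0$. Every component has rank 2, and every relation involves at most two vertices. Two relations $r,r'\in\mathcal D$ with independent degrees cover all vertices. Hence $\theta=4$, their supports are disjoint pairs, and $\mathfrak t=\{\deg r,\deg r'\}^\perp$. Let the components be $\{1,2\}$ and $\{3,4\}$.

**(a) The supports are the components.** By Lemma 5, both components have the form $(\zeta,-\zeta,-1)$. As in §6, both satisfy (T4). The powers $x_i^{N_i}$ and the commutators between the components have nonzero $\mathfrak t$-weight, so they vanish by (H2).

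Embed $G$ in $(\Bbbk^\times)^2\times(\Bbbk^\times)^2$ by its action on $V$, and let $G_1,G_2$ be its projections. The characters $\chi_r,\chi_{r'}$ are trivial on $G_1\times G_2$, and we have $g_r\in G_1$ and $g_{r'}\in G_2$. Enlarging $G$ to $G_1\times G_2$ therefore replaces $H$ by a crossed product $H'$.

For $i=1,2$, multiply $x_i$ by the inverse of the $G_2$-component of $g_i$. The new generators satisfy the same relations among themselves, and they commute with $G_2,x_3,x_4$. So $H'\cong A_1\otimes A_2$, where both factors are of type (T4).

The algebra $A_1$ has (E), and $A_2$ has a nonprojective simple module $S_2$. The quiver of $H'$ thus contains a copy of the quiver of $A_1$ on the vertices $S\otimes S_2$, with an extra arrow leaving each vertex. By (R1) and (R2), $H$ is wild.

**(b) The supports are $\{1,3\}$ and $\{2,4\}$, up to numbering.** For $i=1,2$, put $E_i=x_i$ and $F_i=x_{i+2}g_{i+2}^{-1}$. Then $H$ is $\mathbb Z^2$-graded, with $\deg E_i=\alpha_i=-\deg F_i$. By homogeneity, the relations inside each component are undeformed, and
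$$[E_i,F_j]=\delta_{ij}\lambda_i(g_{i+2}^{-1}-g_i).$$
These are the relations of the double of a Nichols algebra. So $H$ has a triangular decomposition, and an anti-automorphism that fixes $G$ and exchanges $E_i$ and $F_i$ [HY].

Graded simple modules are determined by their highest degree and the $G$-weight there. The duality given by the anti-automorphism therefore fixes them. Hence the Ext quiver of graded simple modules is symmetric.

Let $M=H\otimes_{\Bbbk\langle G,E_1,E_2\rangle}\Bbbk$, with generator $v$ of degree 0. The kernel of $M\to\Bbbk$ is generated by $F_1v$ and $F_2v$. Both are killed by the $E_j$, so neither generator is redundant. This gives arrows from $\Bbbk$ to the simple modules of highest degrees $-\alpha_1$ and $-\alpha_2$. Symmetrically, there are arrows to the simple modules of lowest degrees $\alpha_1$ and $\alpha_2$. These four modules are pairwise nonisomorphic.

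By (R1) and (R2), these four arrows form an entire component $\widetilde D_4$ of the separated quiver. By symmetry, the graded block of $\Bbbk$ then has only five simple modules. So all graded syzygies of $\Bbbk$ have degrees in one finite set.

But $H$ is free over $\Bbbk[E_1]/(E_1^{N_1})$. Restricting to this subalgebra shows that $\Omega^{2n}\Bbbk$ is nonzero in degree $nN_1\alpha_1$ for every $n$. This is a contradiction.

So $H$ is wild whenever $\theta\geq3$, and Theorem A is proved. ∎

## References

* [AA] N. Andruskiewitsch, I. Angiono, *On finite dimensional Nichols algebras of diagonal type*, Bull. Math. Sci. 7 (2017); arXiv:1707.08387.
* [AAR] N. Andruskiewitsch, I. Angiono, F. Rossi Bertone, *Lie algebras arising from Nichols algebras of diagonal type*, arXiv:1911.06586.
* [A1] I. Angiono, *On Nichols algebras of diagonal type*, J. Reine Angew. Math. 683 (2013).
* [A2] I. Angiono, *Distinguished pre-Nichols algebras*, Transform. Groups 21 (2016); arXiv:1405.6681.
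* [AG] I. Angiono, A. García Iglesias, *Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations*, Selecta Math. 25 (2019); arXiv:1605.03113.
* [AKM] I. Angiono, M. Kochetov, M. Mastnak, *On rigidity of Nichols algebras*, J. Pure Appl. Algebra 219 (2015); arXiv:1412.2147.
* [ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge, 1995.
* [BEPW] P. A. Bergh, K. Erdmann, J. Plavnik, S. Witherspoon, *On the representation type of a finite tensor category*, arXiv:2509.20853.
* [CK] W. Chin, L. Krop, *Representation theory of liftings of quantum planes*, arXiv:0712.1078.
* [Ci] C. Cibils, *Half-quantum groups at roots of unity, path algebras, and representation type*, IMRN (1997).
* [CB] W. Crawley-Boevey, *On tame algebras and bocses*, Proc. London Math. Soc. 56 (1988).
* [EGST] K. Erdmann, E. Green, N. Snashall, R. Taillefer, *Representation theory of the Drinfeld doubles of a family of Hopf algebras*, J. Pure Appl. Algebra 204 (2006).
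* [Fa] R. Farnsteiner, *Tameness and complexity of finite group schemes*, Bull. London Math. Soc. 39 (2007).
* [FW] J. Feldvoss, S. Witherspoon, *Support varieties and representation type of small quantum groups*, arXiv:0910.1383; *Support varieties and representation type of self-injective algebras*, arXiv:1105.2439.
* [GR] A. García Iglesias, A. Rodriguez, *Irreducible representations of pointed Hopf algebras of type $A_2$*, arXiv:2507.21978.
* [Ge] C. Geiss, *On degenerations of tame and wild algebras*, Arch. Math. 64 (1995).
* [He] I. Heckenberger, *Classification of arithmetic root systems*, Adv. Math. 220 (2009).
* [HY] I. Heckenberger, H. Yamane, *Drinfel'd doubles and Shapovalov determinants*, Rev. Un. Mat. Argentina 51 (2010).
* [L] G. Liu, *Basic Hopf algebras of tame type*, Algebr. Represent. Theory 16 (2013).
* [Pe] S. Peacock, *Separable equivalence, complexity and representation type*, J. Algebra 490 (2017).
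* [P] J. A. de la Peña, *On the dimension of the module-varieties of tame and wild algebras*, Comm. Algebra 19 (1991).
* [Ri] J. Rickard, *The representation type of self-injective algebras*, Bull. London Math. Soc. 22 (1990).
* [Su] R. Suter, *Modules over $U_q(\mathfrak{sl}_2)$*, Comm. Math. Phys. 163 (1994).
* [WW] B. Wald, J. Waschbüsch, *Tame biserial algebras*, J. Algebra 95 (1985).
* [X] J. Xiao, *Finite-dimensional representations of $U_t(sl(2))$ at roots of unity*, Canad. J. Math. 49 (1997).
* [YZ] X. Yu, Y. Zhang, *Ext algebra of Nichols algebras of type $A_2$*, arXiv:1107.4437.
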